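# A short proof of Knop's theorem on invariants of symplectic representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive complex group and $V$ a finite dimensional $G$-module with an invariant symplectic form $\omega$. The *moment map* $m:V\to\mathfrak g^*$ is given by $\langle m(v),\xi\rangle=\frac12\omega(\xi v,v)$. Composing it with Chevalley's quotient map, we obtain the *invariant moment map*
$$m/\!/G:V\longrightarrow\mathfrak g^*\longrightarrow\mathfrak t^*/W_G .$$
Write $R_0$ for the ring of functions pulled back along $m/\!/G$, and $R\subseteq\mathbb C[V]^G$ for the ring of invariants algebraic over $R_0$. We give a short proof of the main theorem of Knop's paper [Kn2].

**Main Theorem.** *There are a subspace $\mathfrak a^*\subseteq\mathfrak t^*$ and a subgroup $W_V$ of $\Gamma:=N_{W_G}(\mathfrak a^*)/C_{W_G}(\mathfrak a^*)$ with the following properties.*

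- *i) $V$ and $\mathfrak a^*$ have the same image in $\mathfrak t^*/W_G$, and there is a morphism $\sigma:\mathfrak a^*\to V$ over $\mathfrak t^*/W_G$.*
- *ii) The map $m/\!/G$ is equidimensional: all components of its non-empty fibers have dimension $\dim V-\dim\mathfrak a^*$.*
- *iii) $R\cong\mathbb C[\mathfrak a^*]^{W_V}$ as $\mathbb C[\mathfrak t^*]^{W_G}$-algebras, and this determines $(\mathfrak a^*,W_V)$ up to $W_G$-conjugacy. The resulting morphism $\psi:V\to\mathfrak a^*/W_V$ has irreducible generic fibers.*
- *iv) $W_V$ is generated by reflections, and $R$ is a polynomial ring.*
- *v) $\mathbb C[V]$ and $\mathbb C[V]^G$ are free over $R$. Thus $\psi$ and $\psi/\!/G:V/\!/G\to\mathfrak a^*/W_V$ are faithfully flat.*

In particular, if $V$ is multiplicity free, i.e., $R=\mathbb C[V]^G$, then $V$ is cofree.

The theorem is modelled on the case of cotangent bundles [Kn1]. The proof in [Kn2] is an induction based on a symplectic local structure theorem. It requires a classification of the modules at which the induction stops, and it has to follow each component of the zero fiber through all the steps. Losev extended iii) to conical Hamiltonian varieties [Lo1] and ii) to all smooth affine ones [Lo2]. His tools are cross-sections, reduction by a unipotent radical, and the symplectic slice theorem.

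Our proof uses no induction, no classification, and no structure or slice theorem. It rests on three observations.

- The rank of a matrix of Poisson brackets can only drop at special points (§2).
- On a level set of the moment map of a Borel subgroup $B$, the form $\omega$ depends only on the image in $V/\!/G$ (§3). Hence the rank of $\omega$ on any fiber of $m/\!/G$ is the rank of such a matrix. Linear algebra then gives ii), even in Losev's generality (§4).
- The moment map of $B$ is affine linear on each coset of a $B$-stable Lagrangian subspace. This gives i), with an affine linear $\sigma$ (§5).

Several ingredients have precedents. Timashev and Zhgoon [TZ, Prop. 5] use the Hilbert–Mumford criterion to show that certain nullcones in $m^{-1}(0)$ are isotropic. Our use of the Bruhat decomposition imitates the proof that the Steinberg variety is Lagrangian [CG, §3.3]. Dimension bounds are derived from isotropy in [FGT, Prop. 2.1.1] and [Kon]. In [FGT], certain symplectic representations are also viewed as twisted cotangent bundles of $B$-varieties, which is the picture behind §5. The deduction of iii)–v) from i) and ii) in §6 follows Knop, and the argument for iv) goes back to Panyushev [Pa].

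The proof of the Main Theorem ends with §6. The introduction of [Kn2] lists two further main results, both about generic fibers. For completeness we prove them in §7, by a shortened form of Knop's induction. Nothing earlier depends on that section.

**Notation:** 1. Varieties are complex and subvarieties are reduced. We use twice that an irreducible variety is not a countable union of proper closed subsets. The symbol $\perp$ denotes skew-orthogonal complements and annihilators.

2. We fix a Borel subgroup $B=TB_u$ and regard $\mathfrak t^*\subseteq\mathfrak b^*$ as the space of forms vanishing on $\mathfrak b_u$. Every coadjoint orbit contains an element $\gamma$ with $\gamma|_{\mathfrak b}\in\mathfrak t^*$, and the image of such a $\gamma$ in $\mathfrak t^*/W_G$ is the class of $\gamma|_{\mathfrak b}$. Each fiber of $\mathfrak g^*\to\mathfrak t^*/W_G$ consists of finitely many orbits [Kos].

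3. For an affine $G$-variety $X$, the categorical quotient is $\pi:X\to X/\!/G$. Each fiber of $\pi$ contains exactly one closed orbit. The *Hilbert–Mumford criterion* [Bi, Thm. 4.2] says that for every $x$ in the fiber there is a one-parameter subgroup $\lambda$ of $G$ such that $\lim_{t\to0}\lambda(t)x$ exists and lies in this orbit.

## 2. The moment map

In §§2–4, $X$ is any smooth irreducible affine $G$-variety with an invariant symplectic form $\omega$ and a moment map. The latter is an equivariant morphism $m:X\to\mathfrak g^*$ whose components $m_\xi=\langle m,\xi\rangle$ satisfy
$$dm_\xi(\eta)=\omega(\xi x,\eta)\qquad(\xi\in\mathfrak g,\ \eta\in T_xX).\tag{2.1}$$
In particular, $\omega(\xi x,\xi'x)=\langle m(x),[\xi,\xi']\rangle$. Let $m_B:X\to\mathfrak b^*$ be $m$ followed by restriction. Define $m/\!/G$ and $R_0$ as for $V$, and let $r$ be the dimension of the image of $m/\!/G$.

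For a function $f$, let $H_f$ be the vector field with $\omega(H_f,\cdot)=df$. Put
$$\mathcal H_x:=\{H_f(x)\mid f\in\mathbb C[X]^G\}\subseteq T_xX .$$
Directly from the definitions,
$$\ker D_x\pi=\mathcal H_x^\perp,\qquad \mathcal H_x\subseteq(\mathfrak gx)^\perp=\ker D_xm.\tag{2.2}$$
For a subspace $E\subseteq T_xX$, let $\operatorname{rk}E$ be the rank of $\omega|_E$. The radical $E\cap E^\perp$ has dimension at most $\operatorname{codim}E$, so
$$\operatorname{rk}E\ge\dim X-2\operatorname{codim}E.\tag{2.3}$$

**2.1. Lemma.** *For every $x\in X$ we have $\operatorname{rk}(\mathfrak gx+\mathcal H_x)\le\dim X-2r$.*

*Proof:* The space $E=\mathfrak gx+\mathcal H_x$ is spanned by the values of finitely many fixed vector fields. Its rank is therefore lower semicontinuous in $x$, and we may take $x$ generic. Then $I=\{H_f(x)\mid f\in R_0\}$ has dimension $r$. The elements of $R_0$ are invariant and are polynomials in the $m_\xi$, so $I\subseteq\mathcal H_x\cap\mathfrak gx$. By (2.2) we get $I\subseteq E\subseteq I^\perp$. Hence $\operatorname{rk}E\le\dim I^\perp/I=\dim X-2r$. ∎

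## 3. The isotropy theorem

For a one-parameter subgroup $\lambda$ of $T$, let $X_\lambda$ be the set of points $x$ for which $\ell_\lambda(x):=\lim_{t\to0}\lambda(t)x$ exists. By embedding $X$ into a $G$-module, one sees that $X_\lambda$ is closed and that $(t,x)\mapsto\lambda(t)x$ extends to a morphism $\mathbb C\times X_\lambda\to X$. We fix representatives in $G$ for the elements of $W_G$.

First we show that closed $G$-orbits can be reached using $B$ alone.

**3.1. Lemma.** *For every $x\in X$ there are $b\in B$ and a one-parameter subgroup $\lambda$ of $T$ such that $\ell_\lambda(bx)$ exists and lies in the closed orbit $O$ of $\pi^{-1}(\pi(x))$.*

*Proof:* By the Hilbert–Mumford criterion, there are $g\in G$ and a dominant one-parameter subgroup $\nu$ of $T$ with $\ell_\nu(gx)\in O$. By the Bruhat decomposition, $b'g=wb$ for some $b,b'\in B$ and $w\in W_G$. Since $\nu$ is dominant, $\nu(t)b'\nu(t)^{-1}$ converges in $G$ as $t\to0$. Therefore
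$$\nu(t)wbx=\big(\nu(t)b'\nu(t)^{-1}\big)\,\nu(t)gx$$
converges to a point of $O$. Take $\lambda=w^{-1}\nu w$. ∎

**3.2. Theorem.** *Let $\chi\in\mathfrak t^*$ and $Z=m_B^{-1}(\chi)$. Let $Y$ be a smooth variety and $p,q:Y\to Z$ morphisms with $\pi\circ p=\pi\circ q$. Then $p^*\omega=q^*\omega$.*

*Proof:* The set $Z$ is closed and $B$-stable. So each of the following two operations turns $p$ into another morphism $Y\to Z$. We check that neither changes $p^*\omega$.

(a) *Replace $p$ by $bp$, where $b:Y\to B$ is a morphism.* Let $x=p(y)$. The differential of $bp$ sends $\eta\in T_yY$ to the translate by $b(y)$ of $Dp(\eta)+\xi x$, for some $\xi\in\mathfrak b$ depending on $\eta$. Since $m_B$ is constant on $p(Y)$ and on $Bx$, equation (2.1) shows that $\mathfrak bx$ is orthogonal to $Dp(T_yY)+\mathfrak bx$. Thus the terms $\xi x$ contribute nothing.

(b) *Replace $p$ by $\ell_\lambda\circ p$, where $p(Y)\subseteq X_\lambda$.* The equality $(\lambda(t)p)^*\omega=p^*\omega$ holds for $t\ne0$, hence also for $t=0$.

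We may assume that $Y$ is irreducible. Let $y\in Y$. Applied to $p(y)$ and to $q(y)$, Lemma 3.1 produces two points of the same $G$-orbit. By the Bruhat decomposition, there are therefore $\lambda,\nu,w$ and $b_1,\dots,b_4\in B$ with
$$b_2\,\ell_\lambda\big(b_1p(y)\big)=w\,b_4\,\ell_\nu\big(b_3q(y)\big).\tag{3.1}$$
For fixed $(\lambda,\nu,w)$, the points $(y,b_1,\dots,b_4)$ for which both limits exist and (3.1) holds form a closed subset of $Y\times B^4$. There are only countably many triples, so one of these subsets has a component dominating $Y$. Let $Y'$ be the smooth locus of this component.

On $Y'$, equation (3.1) is an identity of morphisms. By (a), (b) and $w^*\omega=\omega$, the forms $p^*\omega$ and $q^*\omega$ have the same pull-back to $Y'$. Since $Y'\to Y$ is generically submersive, they are equal. ∎

## 4. Equidimensionality

The isotropy theorem shows that, modulo its radical, the tangent space to a fiber of $m$ is spanned by Hamiltonian vectors of invariants.

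**4.1. Proposition.** *Let $C$ be an irreducible component of any fiber $m^{-1}(\gamma)$. Let $x\in C$ be generic and $E=T_xC$. Then $E=\mathcal H_x+(E\cap E^\perp)$.*

*Proof:* After translating by $G$ we have $\chi:=\gamma|_{\mathfrak b}\in\mathfrak t^*$, so that $C\subseteq m_B^{-1}(\chi)$. By generic smoothness, we may shrink $C$ until it is open in $m^{-1}(\gamma)$ and $\pi|_C$ is a smooth morphism onto a smooth locally closed subvariety of $X/\!/G$.

If $f$ is invariant, then $m$ is constant on the integral curves of $H_f$ by (2.2). The curve through $x$ therefore stays in $C$ for small times. Hence $\mathcal H_x\subseteq E$.

Now apply Theorem 3.2 to the two projections of the smooth variety $C\times_{X/\!/G}C$. For $\eta\in E\cap\ker D_x\pi$ and $\zeta\in E$, the vectors $(\eta,0)$ and $(\zeta,\zeta)$ are tangent to this variety at $(x,x)$. Thus $\omega(\eta,\zeta)=\omega(0,\zeta)=0$. By (2.2), this means $E\cap\mathcal H_x^\perp\subseteq E^\perp$. So the image of $\mathcal H_x$ in the symplectic space $E/(E\cap E^\perp)$ has zero orthogonal complement, and it is the whole space. ∎

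**4.2. Theorem.** *Every component of a non-empty fiber of $m/\!/G:X\to\mathfrak t^*/W_G$ has dimension $\dim X-r$.*

*Proof:* The lower bound holds for any morphism with $r$-dimensional image. For the upper bound, note that a fiber of $m/\!/G$ is the preimage of finitely many coadjoint orbits. It is therefore a finite union of sets $GC$, with $C$ as in Proposition 4.1.

Let $x\in C$ be generic and $E=T_xC$. By generic smoothness of $G\times C\to\overline{GC}$, we have $\dim GC=\dim(\mathfrak gx+E)$. By the proposition,
$$\mathfrak gx+E=(\mathfrak gx+\mathcal H_x)+(E\cap E^\perp).$$
Since $E\subseteq\ker D_xm=(\mathfrak gx)^\perp$, the last summand is orthogonal to the whole sum. Now (2.3) and Lemma 2.1 give
$$\dim X-2\operatorname{codim}GC\ \le\ \operatorname{rk}(\mathfrak gx+E)\ =\ \operatorname{rk}(\mathfrak gx+\mathcal H_x)\ \le\ \dim X-2r .$$
Thus $\operatorname{codim}GC\ge r$. ∎

**Remark:** The same argument bounds the fibers of $m$ itself. Let $\operatorname{cork}X$ be the generic value of $\operatorname{rk}(\mathfrak gx)^\perp$. By Proposition 4.1, (2.2) and semicontinuity, $\operatorname{rk}E=\operatorname{rk}\mathcal H_x\le\operatorname{cork}X$. Moreover, $E$ is orthogonal to a non-degenerate subspace of $\mathfrak gx$ of dimension $\dim G\gamma$. Applying (2.3) inside the orthogonal complement of that subspace, we get
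$$2\dim m^{-1}(\gamma)+\dim G\gamma\le\dim X+\operatorname{cork}X .$$
This inequality was conjectured in [Lo2, Conj. 6.4]; see [Kon, Rem. 1.13]. If $\operatorname{cork}X=0$, it implies by [FGT, Prop. 2.1.1] that $m_B^{-1}(0)$ is Lagrangian, as predicted in [FGT, Conj. 1.1.1(a)].

## 5. An affine linear section

From now on $X=V$. The next theorem is part i) of the Main Theorem. It shows $r=\dim\mathfrak a^*$, so that Theorem 4.2 becomes part ii).

**5.1. Theorem.** *There are a subspace $\mathfrak a^*\subseteq\mathfrak t^*$, spanned by characters, and an affine linear map $\sigma:\mathfrak a^*\to V$ such that $m_B\circ\sigma=\mathrm{id}$ and such that $V$ and $\mathfrak a^*$ have the same image in $\mathfrak t^*/W_G$.*

*Proof:* By Borel's fixed point theorem, there is a $B$-stable Lagrangian subspace $\Lambda\subseteq V$. For $\xi\in\mathfrak b$ and $u\in\Lambda$ we have $\omega(\xi u,u)=0$, hence
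$$m_\xi(v+u)=m_\xi(v)+\omega(\xi v,u).\tag{5.1}$$
Fix $v$ with $m_B(v)\in\mathfrak t^*$. Let $H\subseteq B$ be the stabilizer of the coset $v+\Lambda$, so that $\mathfrak h=\{\xi\in\mathfrak b\mid\xi v\in\Lambda\}$. By (5.1) and $\Lambda^\perp=\Lambda$, the map $m_B$ is affine linear on $v+\Lambda$, with image $m_B(v)+\mathfrak h^\perp\subseteq\mathfrak b^*$.

We claim that $m_B(v)\in\mathfrak h^\perp$. By the Jordan decomposition in $\mathfrak h$, it suffices to test nilpotent and semisimple elements $\xi\in\mathfrak h$. A nilpotent $\xi$ lies in $\mathfrak b_u$, where $m_B(v)$ vanishes. For semisimple $\xi$ we have $\xi V\cap\Lambda=\xi\Lambda$, so $\xi v=\xi u$ for some $u\in\Lambda$. Then (5.1) gives $m_\xi(v)=m_\xi(v-u)=0$.

Thus $m_B:v+\Lambda\to\mathfrak h^\perp$ is an affine linear surjection. It has an affine linear section over the subspace $\mathfrak a_v^*:=\mathfrak h^\perp\cap\mathfrak t^*$, and this subspace contains $m_B(v)$.

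The space $\mathfrak a_v^*$ is spanned by the characters of $B$ that are trivial on $H$. So only countably many subspaces occur as $v$ varies. Their images in $\mathfrak t^*/W_G$ are closed. The preimages of these images cover $V$, because every $G$-orbit meets $m_B^{-1}(\mathfrak t^*)$. Hence one of the preimages is all of $V$. Let $\mathfrak a^*$ be the corresponding $\mathfrak a_v^*$ and $\sigma$ its section. ∎

## 6. The little Weyl group

It remains to draw the algebraic consequences. We use the following elementary fact.

$(*)$ If a domain $A'$ is algebraic over a subring $A$, then every non-zero ideal of $A'$ contains a non-zero element of $A$. Hence a homomorphism on $A'$ is injective as soon as it is injective on $A$.

*Proof of iii):* Since $G$ is connected, every polynomial algebraic over $R_0$ is invariant, and so lies in $R$. A rational function on $V$ that is integral over $R$ is a polynomial, and therefore lies in $R$ as well. Hence $R$ is normal and its field of fractions is algebraically closed in $\mathbb C(V)$.

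By Theorem 5.1, $\sigma^*$ identifies $R_0$ with the image of $\mathbb C[\mathfrak t^*]^{W_G}$ in $\mathbb C[\mathfrak a^*]$. By $(*)$, it is injective on $R$. This gives finite extensions
$$R_0\subseteq R\subseteq\mathbb C[\mathfrak a^*].$$
If $\chi\in\mathfrak a^*$ lies in none of the subspaces $w\mathfrak a^*\ne\mathfrak a^*$, then $W_G\chi\cap\mathfrak a^*=\Gamma\chi$. Thus $\mathfrak a^*/\Gamma\to\operatorname{Spec}R_0$ is generically injective, and $R_0$ has field of fractions $\mathbb C(\mathfrak a^*)^\Gamma$. By Galois theory, $R$ has field of fractions $\mathbb C(\mathfrak a^*)^{W_V}$ for a subgroup $W_V\subseteq\Gamma$. Normality gives $R=\mathbb C[\mathfrak a^*]^{W_V}$. The generic fibers of $\psi$ are irreducible because this field is algebraically closed in $\mathbb C(V)$.

For uniqueness, any subspace as in iii) is an irreducible component of the preimage of $\operatorname{Spec}R_0$ in $\mathfrak t^*$. It is therefore conjugate to $\mathfrak a^*$. Finally, two subgroups of $\Gamma$ are conjugate if their fixed fields are isomorphic over $\mathbb C(\mathfrak a^*)^\Gamma$. ∎

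*Proof of iv):* Since $\mathfrak a^*$ is spanned by characters, an element of $\Gamma$ whose fixed space is a hyperplane is a reflection of order two. Let $W'\subseteq W_V$ be the normal subgroup generated by the reflections in $W_V$. Let $\Sigma\subseteq\mathfrak a^*/W_V$ be the image of the fixed spaces of the elements of $W_V\setminus W'$. It is closed of codimension at least $2$. Outside $\Sigma$, the map $\mathfrak a^*/W'\to\mathfrak a^*/W_V$ is the quotient by a free action of $W_V/W'$, hence a finite étale covering.

By ii), $\psi^{-1}(\Sigma)$ has codimension at least $2$ in $V$. Its complement $V'$ is therefore simply connected, and $\mathbb C[V']=\mathbb C[V]$. The covering becomes trivial over $V'$, so $\psi|_{V'}$ lifts to a morphism $V'\to\mathfrak a^*/W'$.

We obtain a homomorphism of $R$-algebras $\mathbb C[\mathfrak a^*]^{W'}\to\mathbb C[V]$. It is injective by $(*)$. Its image is algebraic over $R_0$, and so equals $R$. Hence $W'=W_V$. By Chevalley's theorem [Ch], the invariants of a finite reflection group form a polynomial ring. ∎

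*Proof of v):* A morphism of smooth irreducible varieties is flat if the dimension of each non-empty fiber is the difference of their dimensions [Ma, Thm. 23.1]. By ii) and iv), this applies to $\psi$. Thus $\mathbb C[V]$ is flat over $R$, and so is its direct summand $\mathbb C[V]^G$.

The ring $R$ is a graded subring of $\mathbb C[V]$, because the homotheties of $V$ preserve $R_0$ and hence $R$. Over such a ring, a flat non-negatively graded module is free. ∎

This completes the proof of the Main Theorem.

## 7. The generic structure

In this supplement we recover the description of generic fibers in [Kn2].

**7.1. Theorem.** *i) A generic fiber of $\pi:V\to V/\!/G$ is isomorphic to $G\times^LF$. Here $L$ is a Levi subgroup, $F=A\times\prod_i\mathbb C^{2n_i}$ with $A$ a torus, and $L$ acts through a surjection onto $A\times\prod_iSp_{2n_i}(\mathbb C)$.*

*ii) The fibers of $\psi/\!/G$ inherit a Poisson structure. A generic one has a dense open subset which is Poisson isomorphic to an open subset of the standard $\mathbb C^{2c}$, where $2c=\dim V/\!/G-r$.*

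Identify $\mathfrak g^*$ with $\mathfrak g$. For a Levi subgroup $L\supseteq T$ and $\gamma\in\mathfrak l$, let $\delta(\gamma)$ be the determinant of $\operatorname{ad}\gamma$ on $\mathfrak g/\mathfrak l$. Put $\mathfrak l_{\rm reg}=\{\delta\neq0\}$. The semisimple part of any $\gamma\in\mathfrak l_{\rm reg}$ has its centralizer in $L$. So if $P=LP_u$ is parabolic, the orbit $P_u\gamma$ is free and closed in $\gamma+\mathfrak p_u$, hence equal to it. This gives an isomorphism
$$P_u\times\mathfrak l_{\rm reg}\xrightarrow{\ \sim\ }\mathfrak l_{\rm reg}+\mathfrak p_u.\tag{7.1}$$

**Definition:** A *cross-section* of $V$ consists of a Levi subgroup $L$, a symplectic $L$-module $S$ of dimension $\dim V-\dim G/L$, a non-zero $h\in\mathbb C[S]^L$, and an injective $L$-morphism $j$ from $S_h=\{h\ne0\}$ to $V$, such that
$$j^*\omega=\omega_S,\qquad m\circ j=m_S,\qquad m_S(S_h)\subseteq\mathfrak l_{\rm reg}.$$

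Let $x=j(s)$, and let $\mathfrak n$ be the sum of the root spaces outside $\mathfrak l$. By (2.1), $\mathfrak nx$ is non-degenerate of dimension $\dim G/L$ and orthogonal to $D_sj(S)$. So $V=\mathfrak nx\oplus D_sj(S)$. This has three consequences.

- The map $\Phi:G\times^LS_h\to V$ is étale.
- We have $\mathcal H_x\subseteq D_sj(S)$, so $j^*$ preserves Poisson brackets of $G$-invariants.
- A cross-section of the $L$-module $S$ meets $S_h$, since its translates are dense. After shrinking, it composes with $j$ to a cross-section of $V$.

The next lemma is a generic form of Knop's local structure theorem. Its first step is due to Brion, Luna and Vust [BLV].

**7.2. Lemma.** *Let $v_0$ be a highest weight vector with $m(v_0)=0$, and let $P=LP_u$ be the stabilizer of $\mathbb Cv_0$. Then $V$ has a cross-section with Levi subgroup $L$.*

*Proof:* Let $\chi\in\mathfrak l_{\rm reg}$ be the weight of $v_0$. Put $I=\mathfrak p_u^-v_0$, where $P^-$ is opposite to $P$. The $P$-stable space $\mathbb Cv_0+\mathfrak gv_0=\mathbb Cv_0\oplus I$ is isotropic because $m(v_0)=0$. Put $S=I^\perp/I$ and $f=\omega(v_0,\cdot)$.

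The map $v\mapsto[\xi\mapsto\omega(\xi v_0,v)/f(v)]$ is a $P$-morphism $V_f\to\chi+\mathfrak p_u$. Its fiber over $\chi$ is $(I^\perp)_f$. By (7.1), we get
$$P_u\times(I^\perp)_f\xrightarrow{\ \sim\ }V_f.\tag{7.2}$$
Hence for $v\in(I^\perp)_f$, the pairing $(\xi,e)\mapsto\omega(\xi v,e)$ on $\mathfrak p_u\times I$ is perfect. For these $\xi$ and $e$ we also have $m_\xi(v+e)=m_\xi(v)+\omega(\xi v,e)$. So $v+I$ contains exactly one point whose moment lies in $\mathfrak p_u^\perp=\mathfrak p$. By Cramer's rule, this defines an $L$-morphism $q:S_f\to I^\perp$. It is a section of the projection, so $q^*\omega=\omega_S$ and $m(q(s))\in m_S(s)+\mathfrak p_u$.

Choose an $L$-eigenvector $v_0^-\in S$ with $\omega_S(v_0,v_0^-)=1$. Then $m_S(v_0+v_0^-)=\chi$. Therefore the $L$-invariant $h=f\cdot\omega_S(v_0^-,\cdot)\cdot(\delta\circ m_S)$ is non-zero. By (7.1), there is a unique morphism $u:S_h\to P_u$ such that $j:=uq$ satisfies $m\circ j=m_S$. The map $j$ is equivariant by uniqueness and injective by (7.2). Computation (a) in the proof of Theorem 3.2, with $P_u$ in place of $B$, gives $j^*\omega=q^*\omega$. ∎

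*Proof of Theorem 7.1:* The identity of $V$ is a cross-section, so we can choose one with $L$ minimal. Let $v_0\in S$ be a highest weight vector, of weight $\chi$, whose line is not $L$-stable. By Lemma 7.2 and minimality, $m_S(v_0)\neq0$. This is a highest weight vector of $\mathfrak l$ of weight $2\chi$, so $2\chi$ is the highest root of a simple factor.

Half the highest root is a weight only in type $\mathsf C_n$, $n\ge1$. Thus $v_0$ generates the defining module $\mathbb C^{2n}$ of such a factor. This module occurs only once in $S$, since on the highest weight vectors of weight $\chi$ the map $m_S$ is a single quadratic form without non-trivial zeros. We obtain an orthogonal decomposition
$$S=T^*\mathbb C^k\oplus\bigoplus_i\mathbb C^{2n_i}.$$
Here $L$ acts on $\mathbb C^k$ through a subtorus $A$ of $(\mathbb C^\times)^k$, and $L$ maps onto $A\times\prod_iSp_{2n_i}(\mathbb C)$.

Write $(\mathbb C^\times)^k=A\times A'$, and multiply $h$ by the product of the $2k$ coordinates of $T^*\mathbb C^k$. Since $F$ has a dense $L$-orbit, we get $S_h=F\times U$ with $U$ affine and open in $(\operatorname{Lie}A)^*\times T^*A'$. Let $U_a$ be the fiber of $U$ over $a\in(\operatorname{Lie}A)^*\subseteq\mathfrak t^*$. On $F\times U_a$, the semisimple part of $m_S$ is $a$, because $a$ is central in $\mathfrak l$ and the moment map of $\mathbb C^{2n}$ has nilpotent values. As $\Phi$ is dominant, it follows that $\dim A=r$.

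Put $Q=G\times^LF$. Then $\Phi:Q\times U\to V$ is injective on each $Q\times U_a$. Indeed, if $gj(s)=j(s')$ with $s,s'\in F\times U_a$, then $g$ fixes $a$, so $g\in L$ and $gs=s'$.

By Zariski's main theorem, $Q\times U$ is open in the normalization of $V$ in its function field. Since $Q\times U$ is affine, its complement is a divisor. The image of this divisor in $V$ is $G$-stable, and so is the zero set of a semi-invariant $f$. As $V$ is self-dual, there is a non-zero semi-invariant $f'$ of the opposite weight. After shrinking $U$, the map $\Phi$ is therefore a finite étale covering of $V_{ff'}$. It induces a finite surjective Poisson morphism $\varphi:U\to(V/\!/G)_{ff'}$.

For $u\in U$, the variety $Q\times\{u\}$ is a connected component of the preimage of $\pi^{-1}(\varphi(u))$. This fiber of $\pi$ is connected, and $Q\times\{u\}$ covers it injectively. The two are thus isomorphic, which proves i). It also follows that $\varphi$ is injective on each $U_a$.

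The elements of $R_0$, and hence those of $R$, pull back to functions that are constant on the irreducible varieties $U_a$. So $R$ is Poisson central in $\mathbb C[V]^G$, and the fibers of $\psi/\!/G$ are Poisson. A generic fiber is irreducible of dimension $2c$ by the Main Theorem. Some $U_a$, of dimension $\dim U-r=2c$, maps into it injectively, hence birationally. Since $U_a$ is open in $T^*A'\subseteq\mathbb C^{2c}$, this proves ii). ∎
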